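\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Optimal lattice quantizers for large exponents]
{Optimal Lattice Quantizers in Dimensions 4 and 5 for Large Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattice quantizer problem asks for the lattice of covolume one whose Voronoi cell has the least $p$-th moment.
We solve it in dimensions $4$ and $5$ for every $p\geq 2000$. The unique solutions are $A_4^*$ and $A_5^*$.
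In each dimension $n$, we show that $A_n^*$ is the unique solution among lattices of Voronoi's first kind once $p$ exceeds an explicit bound of order $n^2\log n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Let $L\subset\RR^n$ be a lattice with Voronoi cell $V(L)$, and let $p\geq1$. The quantity
\[
G_p(L)=\vol(V(L))^{-1-p/n}\int_{V(L)}|x|^p\,dx
\]
is the normalized mean $p$-th power of the error made by rounding a uniformly distributed point to $L$. It depends only on the similarity class of $L$. The lattice quantizer problem is to minimize it; see \cite[Section 8]{GL}, and \cite[Chapters 2 and 21]{SPLAG} for $p=2$. The limiting case $p=\infty$ is the lattice covering problem, which is solved by $A_n^*$ for $n\leq5$ (see \cite{DR}, \cite{RB} and \cite{SV}). Less is known for finite $p$.

When $n=2$, the hexagonal lattice is optimal for all $p$, by the moment theorem of L.~Fejes T\'oth. When $n=3$, E.~S.~Barnes and N.~J.~A.~Sloane \cite{BS} proved that $A_3^*$ is optimal for $p=2$. S.~Graf and H.~Luschgy conjectured the same for all $p$, and S.~Luo \cite{Luo} recently proved this; see also \cite{BCR}.

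When $n\geq4$, D.~Bourne, F.~Cagnetti and S.~Roper \cite[Section 2.2]{BCR} recorded that the optimal lattice was not known for any finite $p$, and that it must depend on $p$ if $n=4$. Since then, T.~Liu \cite{Liu} has shown that $D_4$ is optimal for $n=4$ and $p=2$. As far as we know, this is the only solved case with $n\geq4$ and $p<\infty$. The covering theorems imply that the minimizers in dimensions $4$ and $5$ tend to $A_n^*$ as $p\to\infty$, but they do not identify the minimizer for any finite $p$.

We obtain the following results.

(i) In dimension $4$, the lattice $A_4^*$ is the unique minimizer of $G_p$ for every $p\geq1220$. In dimension $5$, the lattice $A_5^*$ is the unique minimizer for every $p\geq2000$ (Theorem~\ref{thm main}).

(ii) In every dimension $n\geq2$, the lattice $A_n^*$ is the unique minimizer among lattices of Voronoi's first kind whenever
$p\geq 8n(n+1)\log\big(20n(n+1)^2\big)$ (Theorem~\ref{thm first}). In particular, it is a strict local minimizer among all lattices. For coverings, the local statement is due to M.~N.~Bleicher \cite{Bl} and A.~F.~Gameckii \cite{Gam}.

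(iii) A lattice of the first kind is described by an electrical network on $n+1$ vertices. For every $p>2$, we bound its $p$-th moment from below by a power mean of the conductances, with equality for $A_n^*$ (Proposition~\ref{prop key}). This is the main step in the proofs of (i) and (ii).

Uniqueness is always meant up to similarity. We do not expect the thresholds in (i) to be sharp, and we do not settle the smaller exponents. In particular, the case $n=5$, $p=2$ remains open.

\section{Lattices of the first kind and their invariants}\label{sec prelim}

We begin by fixing notation and describing the Voronoi cells that we need.

Let $n\geq2$, $N=n+1$ and $q=p/2$. Let $E\subset\RR^N$ be the hyperplane of vectors with coordinate sum zero, and put $\alpha_{ij}=e_i-e_j\in E$. The orthogonal projection $\Lambda$ of $\ZZ^N$ to $E$ is the lattice $A_n^*$. Its covolume is $N^{-1/2}$, and $\ip{v}{\alpha_{ij}}\in\ZZ$ for all $v\in\Lambda$.

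By a \emph{network} we mean a family $c=(c_{ij})$ of conductances $c_{ij}=c_{ji}\geq0$ on the edges of the complete graph $K_N$, such that the edges with $c_{ij}>0$ form a connected spanning subgraph. We write $\one$ for the network with all conductances equal to $1$. A network defines a positive definite operator $Q_c$ on $E$ by
\[
Q_c[x]:=\ip{Q_cx}{x}=\frac1N\sum_{i<j}c_{ij}\ip{x}{\alpha_{ij}}^2 ,
\]
and a lattice $L_c=Q_c^{1/2}\Lambda$. We have $Q_{\one}=I$ and $L_{\one}=A_n^*$.

A lattice is \emph{of Voronoi's first kind} if it is generated by $n+1$ vectors with sum zero and pairwise nonpositive inner products \cite{CS}. If $b_i$ is the projection of $e_i$, then $\ip{Q_cb_i}{b_j}=-c_{ij}/N$ for $i\neq j$. Hence, up to isometry, the lattices of the first kind are exactly the lattices $L_c$. The linear map $c\mapsto Q_c$ is an isomorphism from $\RR^{nN/2}$ to the space of symmetric operators on $E$. Therefore these lattices fill a neighborhood of $A_n^*$.

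Let $M(c)$ be the mean of $|x|^p$ over $V(L_c)$. Equivalently, $M(c)$ is the mean of $\min_{v\in\Lambda}Q_c[x-v]^q$ over $x\in E/\Lambda$. The second description shows that
\begin{equation}\label{eqn mono}
Q_{c'}\leq tQ_c \quad\text{implies}\quad M(c')\leq t^qM(c).
\end{equation}

We call $c$ \emph{normalized} if its $m=nN/2$ conductances have mean $1$. This can be arranged by scaling, and it is equivalent to $\tr Q_c=n$. For a normalized network, we put
\[
\delta(c)=-\log\det Q_c,\qquad \sigma^2(c)=\frac1m\sum_{i<j}(c_{ij}-1)^2 .
\]
If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $Q_c$, then
\begin{equation}\label{eqn delta}
\delta(c)=\sum_{i=1}^n\phi(\lambda_i)\geq0,\qquad\text{where }\phi(x)=x-1-\log x .
\end{equation}
The covolume of $L_c$ is $e^{-\delta(c)/2}$ times that of $\Lambda$, so
\begin{equation}\label{eqn ratio}
\log\frac{G_p(L_c)}{G_p(A_n^*)}=\frac qn\,\delta(c)+\log\frac{M(c)}{M(\one)} .
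\end{equation}

The next lemma goes back to Voronoi.

\begin{lemma}\label{lem zonotope}
For every network $c$, the polytope $Q_c^{1/2}V(L_c)$ is the zonotope
\[
Z_c=\frac1{2N}\sum_{i<j}c_{ij}\,[-\alpha_{ij},\alpha_{ij}].
\]
Consequently $\vol Z_c=\det Q_c\cdot\vol Z_{\one}$, and $M(c)$ is the mean of $Q_c^{-1}[y]^q$ over $y\in Z_c$.
\end{lemma}

\begin{proof}
The polytope $Q_c^{1/2}V(L_c)$ is defined by the inequalities $\ip yv\leq\frac12Q_c[v]$, where $v\in\Lambda$. The support function of $Z_c$ at $v\in\Lambda$ is
\[
\frac1{2N}\sum_{i<j}c_{ij}|\ip v{\alpha_{ij}}|\leq\frac12Q_c[v],
\]
because $|k|\leq k^2$ for integers $k$. Thus $Z_c\subset Q_c^{1/2}V(L_c)$.

Equality holds above when $v=\sum_{i\in S}b_i$ for a set $S$ of vertices. Each facet of $Z_c$ is parallel to $n-1$ independent vectors $\alpha_{ij}$, and the corresponding edges form a spanning forest with two components. So the facet has an outer normal of this form. This gives the opposite inclusion.
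\end{proof}

Suppose now that all conductances are positive. The face of $Z_c$ on which $\ip{\cdot}{x}$ is maximal is determined by the relative order of the coordinates of $x$. Thus the nonempty faces correspond to the ordered partitions $P$ of $\{1,\dots,N\}$, and larger faces are obtained by merging consecutive blocks. The center of the face corresponding to $P$ is
\begin{equation}\label{eqn center}
y_P(c)=\frac1{2N}\sum c_{ij}\alpha_{ij},
\end{equation}
where the sum is over the pairs $(i,j)$ such that the block of $i$ precedes the block of $j$.

A \emph{flag} is a sequence $F=(P_0,\dots,P_n)$ of ordered partitions in which $P_0$ consists of singletons, and $P_k$ arises from $P_{k-1}$ by merging two consecutive blocks $X_k$ and $Y_k$. Let $T_F(c)$ be the simplex with vertices $y_{P_0}(c),\dots,y_{P_n}(c)$. These simplices form the barycentric subdivision of $Z_c$.

\begin{lemma}\label{lem volume}
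We have $\vol T_F(c)=w_F(c)\vol T_F(\one)$, where
\[
w_F(c)=\prod_{k=1}^n a_{F,k}(c),\qquad
a_{F,k}(c)=\frac1{|X_k||Y_k|}\sum_{i\in X_k,\ j\in Y_k}c_{ij}.
\]
\end{lemma}

\begin{proof}
Let $E_k$ be the span of the vectors $\alpha_{ij}$ with $i$ and $j$ in the same block of $P_k$. Then $E_{k-1}\subset E_k$ and $\dim E_k=k$. By \eqref{eqn center},
\[
d_k(c):=y_{P_{k-1}}(c)-y_{P_k}(c)=\frac1{2N}\sum_{i\in X_k,\ j\in Y_k}c_{ij}\alpha_{ij}\in E_k .
\]
All the vectors $\alpha_{ij}$ in this sum are congruent modulo $E_{k-1}$. Hence $d_k(c)\equiv a_{F,k}(c)\,d_k(\one)$ modulo $E_{k-1}$. The matrix that expresses the $d_k(c)$ in the basis $d_1(\one),\dots,d_n(\one)$ is therefore triangular, with diagonal entries $a_{F,k}(c)$.
\end{proof}

\section{The case of positive conductances}\label{sec positive}

In this section, we compare $Z_c$ with $Z_{\one}$ one orbit of flags at a time. Averaging over a symmetry group is a classical device for covering radii; see \cite{DR} and \cite{DDRS}. There it is applied to the vertices of the Voronoi cell. We apply it to all points of the cell, and we use Lemma~\ref{lem volume} to account for the change of measure.

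The group $S_N$ acts on $E$, on ordered partitions and on flags. We write $\Av_\pi$ for the average over $\pi\in S_N$, and we put $c^\pi_{ij}=c_{\pi(i)\pi(j)}$. For a flag $F$ and barycentric coordinates $t=(t_0,\dots,t_n)$, let
\[
y_{F,t}(c)=\sum_{k=0}^n t_k\,y_{P_k}(c).
\]
By \eqref{eqn center}, this defines a point of $Z_c$ even if some conductances vanish.

\begin{lemma}\label{lem average}
For every normalized network $c$, every flag $F$ and every $t$,
\[
\Av_\pi Q_c^{-1}[y_{\pi F,t}(c)]\geq|y_{F,t}(\one)|^2 .
\]
\end{lemma}

\begin{proof}
Put $u=y_{F,t}(\one)$. The function $\ell(c)=2\ip{y_{F,t}(c)}{u}-Q_c[u]$ is linear in $c$, and $\ell(\one)=|u|^2$.

Expanding $Q_c^{-1}[y-Q_cx]\geq0$ gives $Q_c^{-1}[y]\geq2\ip yx-Q_c[x]$. We take $x=\pi u$ and $y=y_{\pi F,t}(c)=\pi\,y_{F,t}(c^\pi)$. Since $Q_c[\pi u]=Q_{c^\pi}[u]$, we obtain
\[
Q_c^{-1}[y_{\pi F,t}(c)]\geq\ell(c^\pi).
\]
The lemma follows, because $\Av_\pi c^\pi=\one$.
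\end{proof}

\begin{proposition}\label{prop key}
Let $q>1$ and $r=n/(q-1)$. If $c$ is normalized and all its conductances are positive, then
\[
\det Q_c\cdot M(c)\ \geq\ \Big(\frac1m\sum_{i<j}c_{ij}^{-r}\Big)^{-n/r}M(\one).
\]
\end{proposition}

\begin{proof}
Put $H=\frac1m\sum_{i<j} c_{ij}^{-r}$. Fix $F$ and $t$, and write $s_\pi=Q_c^{-1}[y_{\pi F,t}(c)]$ and $w_\pi=w_{\pi F}(c)$.

The function $x^{-r}$ is convex, and $S_N$ is transitive on the edges of $K_N$. Hence $\Av_\pi a_{\pi F,k}(c)^{-r}\leq H$ for each $k$. H\"older's inequality for $n$ factors gives
\[
\Av_\pi w_\pi^{-1/(q-1)}\leq\prod_{k=1}^n\big(\Av_\pi a_{\pi F,k}(c)^{-r}\big)^{1/n}\leq H .
\]
By Lemma~\ref{lem average} and a second use of H\"older's inequality,
\begin{align*}
|y_{F,t}(\one)|^{2q}\leq(\Av_\pi s_\pi)^q
&\leq\big(\Av_\pi w_\pi^{-1/(q-1)}\big)^{q-1}\Av_\pi (w_\pi s_\pi^q)\\
&\leq H^{n/r}\Av_\pi (w_\pi s_\pi^q).
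\end{align*}
We now take the mean over $t$, multiply by $\vol T_F(\one)=\vol T_{\pi F}(\one)$, and sum over all flags $F$. By Lemma~\ref{lem volume}, the result is
\[
\int_{Z_{\one}}|y|^{2q}\,dy\leq H^{n/r}\int_{Z_c}Q_c^{-1}[y]^q\,dy .
\]
Dividing by $\vol Z_{\one}$ and using Lemma~\ref{lem zonotope} completes the proof.
\end{proof}

From now on, we put
\[
\eps=\frac1{20nN^2},\qquad B=\log\frac1\eps .
\]
We have $1<B<2N$. Indeed, $20nN^2=360<e^6$ when $n=2$, and $20nN^2$ grows by a factor less than $e^2$ when $n$ increases by one.

We will use the following fact twice. If $g(1)=g'(1)=0$ and $g''$ is decreasing on $(0,\infty)$, then
\begin{equation}\label{eqn taylor}
\frac{g(x)}{(x-1)^2}=\int_0^1(1-s)\,g''\big(1+s(x-1)\big)\,ds
\end{equation}
is decreasing in $x$.

\begin{lemma}\label{lem variance}
Let $q\geq4nNB$. If $c$ is normalized and $c_{ij}\geq\eps$ for all $i\neq j$, then
\[
\log\frac{M(c)}{M(\one)}\geq-nB\,\sigma^2(c).
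\]
\end{lemma}

\begin{proof}
Let $r$ and $H$ be as above, and put $g(x)=(x^{-r}-1)/r+x-1$. Since $q-1\geq3nNB$, we have $rB\leq1/(3N)$. Using $e^x-1\leq x+x^2$ on $[0,1]$ and $B<2N$, we get
\[
g(\eps)\leq B+\frac B{3N}-1+\eps\leq B-\frac13+\eps\leq B(1-\eps)^2 .
\]
The last step holds because $\eps(2B+1)\leq\eps(4N+1)<\frac13$.

By \eqref{eqn taylor}, it follows that $g(x)\leq B(x-1)^2$ for all $x\geq\eps$. As $c$ is normalized,
\[
H=1+\frac rm\sum_{i<j}g(c_{ij})\leq\exp\big(rB\sigma^2(c)\big).
\]
Now apply Proposition~\ref{prop key}, noting that $\det Q_c\leq1$ by \eqref{eqn delta}.
\end{proof}

\section{The case of large covering density}\label{sec covering}

Let $\mu(L)=\max_{x\in V(L)}|x|$ be the covering radius of a lattice $L$, and let $\kappa_n$ be the volume of the unit ball. The covering density of $L$ is
\[
\Theta(L)=\kappa_n\,\mu(L)^n/\vol V(L).
\]
In this section, we compare $G_p$ with $\Theta$. The final estimate loses only a factor that is independent of $p$.

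\begin{lemma}\label{lem lower}
For every lattice $L\subset\RR^n$ and every $p\geq1$,
\[
G_p(L)\geq\Big(\frac n{e(p+n)}\Big)^n\Big(\frac{\Theta(L)}{\kappa_n}\Big)^{p/n}.
\]
\end{lemma}

\begin{proof}
Let $V=V(L)$, choose $z\in V$ with $|z|=\mu(L)$, and put $\theta=n/(p+n)$. The set $(1-\theta)z+\theta V$ lies in $V$. It has volume $\theta^n\vol V$ and centroid $(1-\theta)z$. By Jensen's inequality, the mean of $|x|^p$ over $V$ is at least $\theta^n(1-\theta)^p\mu(L)^p$. Finally, $(1-\theta)^p\geq e^{-n}$.
\end{proof}

\begin{lemma}\label{lem upper}
For every $p\geq1$,
\[
G_p(A_n^*)\leq N\cdot N!\,\Big(\frac{n(n+2)}{6p}\Big)^n\Big(\frac{\Theta(A_n^*)}{\kappa_n}\Big)^{p/n}.
\]
\end{lemma}

\begin{proof}
The vertices of $Z_{\one}=V(A_n^*)$ are the images under $S_N$ of $z=\frac1{2N}\sum_{i<j}\alpha_{ij}$. The coordinates of $z$ are $z_i=(N+1-2i)/(2N)$. Hence $\rho=\mu(A_n^*)$ satisfies $\rho^2=|z|^2=n(n+2)/(12N)$, and $\ip z{\alpha_{i,i+1}}=1/N$.

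Let $u\in Z_{\one}$ with $u_1\geq\dots\geq u_N$. By the definition of $Z_{\one}$, the vector $z-u$ is a nonnegative combination of the $\alpha_{ij}$ with $i<j$. So $z-u=\sum_{i=1}^n x_i\alpha_{i,i+1}$ with all $x_i\geq0$. In particular $\ip u{z-u}\geq0$, and therefore
\[
|u|^2\leq\ip uz=\rho^2-\frac1N\sum_i x_i\leq\rho^2\exp\Big(-\frac1{N\rho^2}\sum_i x_i\Big).
\]
The substitution $x\mapsto u$ has Jacobian $\sqrt N$. Thus the integral of $|u|^{2q}$ over this part of $Z_{\one}$ is at most $\sqrt N\,\rho^p(N\rho^2/q)^n$.

The cell consists of $N!$ congruent parts of this kind, and its volume is $N^{-1/2}$. Hence $M(\one)\leq N\cdot N!\,(N\rho^2/q)^n\rho^p$, which is the assertion.
\end{proof}

\begin{proposition}\label{prop covering}
Put $C_n=N\cdot N!\,\big(\frac{n+2}2\big)^n$, and let $p\geq10n$. For every lattice $L\subset\RR^n$,
\begin{equation}\label{eqn cover}
\log\frac{G_p(L)}{G_p(A_n^*)}\geq\frac pn\log\frac{\Theta(L)}{\Theta(A_n^*)}-\log C_n .
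\end{equation}
For every normalized network $c$,
\begin{equation}\label{eqn cover2}
\log\frac{G_p(L_c)}{G_p(A_n^*)}\geq\frac qn\,\delta(c)-\log C_n .
\end{equation}
\end{proposition}

\begin{proof}
Since $e(1+n/p)<3$, Lemmas~\ref{lem lower} and~\ref{lem upper} give \eqref{eqn cover}.

Lemma~\ref{lem average} with $t=(1,0,\dots,0)$ shows that $Q_c^{-1}[y]\geq\rho^2$ for some $y\in Z_c$. By Lemma~\ref{lem zonotope}, this means that $\mu(L_c)\geq\rho$. Hence $\Theta(L_c)\geq e^{\delta(c)/2}\,\Theta(A_n^*)$, and \eqref{eqn cover2} follows from \eqref{eqn cover}.
\end{proof}

\section{The case of lattices of the first kind}\label{sec first}

We now combine the last two sections to treat all networks, including those in which some conductances vanish.

\begin{theorem}\label{thm first}
Let $n\geq2$ and
\[
p\geq8n(n+1)\log\big(20n(n+1)^2\big).
\]
Then $G_p(L)\geq G_p(A_n^*)$ for every lattice $L\subset\RR^n$ of Voronoi's first kind. Equality holds only if $L$ is similar to $A_n^*$.
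\end{theorem}

\begin{proof}
The hypothesis says that $q\geq4nNB$. In particular, $p\geq10n$. Let $c\neq\one$ be a normalized network, and write $\delta=\delta(c)$ and $\sigma^2=\sigma^2(c)>0$. We must show that
\[
R:=\log\frac{G_p(L_c)}{G_p(A_n^*)}>0 .
\]

\textbf{Case I:} Some eigenvalue of $Q_c$ lies outside $[\frac13,2]$.

We have $\phi(2)=1-\log2>\frac3{10}$ and $\phi(\frac13)=\log3-\frac23>\frac3{10}$. Thus $\delta>\frac3{10}$ by \eqref{eqn delta}, and so $q\delta/n>NB$. On the other hand,
\[
C_n\leq N\cdot N^N\cdot N^n=N^{2N}<e^{NB}.
\]
Hence $R>0$ by \eqref{eqn cover2}.

\smallskip
In the other two cases, all eigenvalues lie in $[\frac13,2]$. By \eqref{eqn taylor}, we have $\phi(x)\geq\frac3{10}(x-1)^2$ on this interval. Extend $Q_c-I$ to $\RR^N$ by zero on the orthogonal complement of $E$. The off-diagonal entries of its matrix are $-(c_{ij}-1)/N$. Therefore $\tr\big((Q_c-I)^2\big)\geq2m\sigma^2/N^2=n\sigma^2/N$, and \eqref{eqn delta} gives
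\begin{equation}\label{eqn gain}
\frac qn\,\delta\geq\frac{3q}{10N}\,\sigma^2 .
\end{equation}

\textbf{Case II:} All eigenvalues lie in $[\frac13,2]$, and all conductances are at least $\eps$.

By \eqref{eqn ratio}, \eqref{eqn gain} and Lemma~\ref{lem variance},
\[
R\geq\Big(\frac{3q}{10N}-nB\Big)\sigma^2\geq\frac15\,nB\sigma^2>0 .
\]

\textbf{Case III:} All eigenvalues lie in $[\frac13,2]$, and some conductance is less than $\eps$.

The $m$ numbers $c_{ij}-1$ have sum zero, and one of them has absolute value $d>1-\eps$. Applying the Cauchy--Schwarz inequality to the others, and using $2\eps\leq 1/m$, we find
\begin{equation}\label{eqn sigma}
m\sigma^2\geq d^2+\frac{d^2}{m-1}\geq\frac{(1-2\eps)m}{m-1}\geq1 .
\end{equation}
Put $c'=(1-\eps)c+\eps\one$. This network is normalized, its conductances are at least $\eps$, and $\sigma^2(c')<\sigma^2$. Since $I\leq3Q_c$, we have $Q_{c'}\leq(1+2\eps)Q_c$. By \eqref{eqn mono}, Lemma~\ref{lem variance} and \eqref{eqn sigma},
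\[
\log\frac{M(c)}{M(\one)}\geq\log\frac{M(c')}{M(\one)}-2q\eps>-nB\sigma^2-2q\eps m\sigma^2 .
\]
As $2\eps m=1/(20N)$, it follows from \eqref{eqn ratio} and \eqref{eqn gain} that
\[
R>\Big(\frac{3q}{10N}-\frac q{20N}-nB\Big)\sigma^2=\Big(\frac q{4N}-nB\Big)\sigma^2\geq0 .\qedhere
\]
\end{proof}

\begin{remark}
Some condition on $p$ is needed in Theorem~\ref{thm first}. We have $G_2(A_n^*)/n\to\frac1{12}$ as $n\to\infty$ \cite[Chapter 21]{SPLAG}. An orthogonal sum of copies of the hexagonal lattice is of the first kind, with a network made of triangles that share one vertex. It has $G_2/n=\frac5{36\sqrt3}<\frac1{12}$.
\end{remark}

\section{The cases $n=4$ and $n=5$}\label{sec main}

It remains to exclude the lattices that are not of the first kind. Let $\Theta_n'$ be the infimum of $\Theta(L)$ over all such lattices in $\RR^n$. We use the following known results on coverings.

(a) For $n=4$ and $n=5$, the lattice $A_n^*$ is the unique minimizer of $\Theta$. This is due to B.~N.~Delone and S.~S.~Ryshkov \cite{DR} for $n=4$, and to Ryshkov and E.~P.~Baranovskii \cite{RB} for $n=5$; see also \cite{SV}. The minima are $1.76552\ldots$ and $2.12428\ldots$

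(b) For $n=4$, there are three inequivalent cones of quadratic forms belonging to Delone triangulations. The closure of one of them gives the lattices of the first kind. On the closures of the other two, the minima of $\Theta$ are $1.8838\ldots$ and $1.9287\ldots$ (see \cite{Ba}, \cite{Di} and \cite{SV}). Thus $\Theta_4'>1.88$.

(c) For $n=5$, there are $222$ such cones. The minimum of $\Theta$ on each of them was determined by computer in \cite{Va} and \cite{SV}. Apart from the cone of the first kind, the least value is approximately $2.2301$. We use only that $\Theta_5'>2.21$.

\begin{theorem}\label{thm main}
Suppose that $n=4$ and $p\geq1220$, or that $n=5$ and $p\geq2000$. Then $G_p(L)\geq G_p(A_n^*)$ for every lattice $L\subset\RR^n$. Equality holds only if $L$ is similar to $A_n^*$.
\end{theorem}

\begin{proof}
If $L$ is of the first kind, Theorem~\ref{thm first} applies as soon as $p\geq8nNB$. Otherwise $\Theta(L)\geq\Theta_n'$. Put $\gamma_n=\log\big(\Theta_n'/\Theta(A_n^*)\big)$. Then \eqref{eqn cover} gives $G_p(L)>G_p(A_n^*)$ as soon as $p\geq10n$ and $p>n\log C_n/\gamma_n$. Table~\ref{tab constants}, which uses (a), (b) and (c), shows that all these conditions hold.
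\end{proof}

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$ & $8nNB$ & $C_n$ & $\log C_n$ & $\gamma_n$ & $n\log C_n/\gamma_n$\\
\hline
$4$ & $<1217$ & $48600$ & $<10.8$ & $>0.062$ & $<700$\\
\hline
$5$ & $<1966$ & $2268945$ & $<14.7$ & $>0.039$ & $<1890$\\
\hline
\end{tabular}
\end{center}
\caption{The constants in the proof of Theorem~\ref{thm main}.}\label{tab constants}
\end{table}

\begin{remark}
The numerical results (b) and (c) are needed only for the values of the thresholds. The function $\Theta$ is continuous, and its sublevel sets in the space of similarity classes are compact by Mahler's criterion. The lattices of the first kind contain a neighborhood of $A_n^*$. So (a) alone gives $\gamma_n>0$, and hence Theorem~\ref{thm main} for all sufficiently large $p$.
\end{remark}

\begin{remark}
Theorem~\ref{thm main} compares $A_n^*$ with lattices only, and in dimension $6$ this restriction matters. A.~Garber \cite{Gar} proved that the best known lattice covering of $\RR^6$ is optimal among lattices, while S.~Ahrend and M.~Dutour Sikiri\'c \cite{ADS} found a periodic set $X$ with smaller covering density. If $X$ is scaled to have density one, the mean $p$-th power of the distance to $X$ is at most $(\Theta(X)/\kappa_6)^{p/6}$. By Lemma~\ref{lem lower}, their results therefore imply that $X$ is a better quantizer than every lattice when $p$ is large.
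\end{remark}

To summarize, the minimum of $G_p$ over all lattices is the normalized $p$-th moment of the regular permutohedron when $n=4$ and $p\geq1220$, and when $n=5$ and $p\geq2000$. Together with \cite{Liu}, this shows that in dimension $4$ both $D_4$ and $A_4^*$ occur as the unique optimal lattice for a finite exponent.

\end{document}
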